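\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{The Deligne--Simpson problem for connections in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a smooth projective curve over an algebraically closed field of
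characteristic $p$ carries an irreducible logarithmic connection of given degree
with residues in given conjugacy classes. The answer is in terms of a root system, and
there is no restriction on the prime, the genus or the classes.
When irreducible connections exist they are dense. In particular we find
the possible residues of an irreducible Fuchsian system in characteristic $p$.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth connected projective curve of genus $g$ over an algebraically closed field $k$
of characteristic $p>0$, let $D=(a_1,\dots,a_r)$ be distinct points of $X$, and let
$C_1,\dots,C_r$ be conjugacy classes of $n\times n$ matrices over $k$. A logarithmic connection
\[
\nabla:E\to E\otimes\Omega^1_X(\log D)
\]
on a vector bundle of rank $n$ is \emph{irreducible} if its only invariant subbundles are $0$ and~$E$.
The Deligne--Simpson problem for connections asks whether there is an irreducible $\nabla$ with
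$\Res_{a_i}\nabla\in C_i$ for all $i$. For the trivial bundle on $\PP^1$, it asks
for matrices $A_i\in C_i$ with sum zero such that the Fuchsian system
\begin{equation}
\label{e:fuchs}
\frac{d}{dx}+\frac{A_1}{x-a_1}+\dots+\frac{A_r}{x-a_r}
\end{equation}
is irreducible over $k(x)$.

Over the complex numbers the problem on $\PP^1$ is usually stated in terms of monodromy.
Crawley-Boevey \cite{CBipb} conjectured an answer using the root system of a star-shaped quiver.
His condition was shown to be sufficient by Crawley-Boevey and Shaw \cite{CBS}, and necessary by
Crawley-Boevey and Hubery \cite{CBH} and by Shu \cite{Shu}.
In characteristic $p$ there is no monodromy. Nor is it enough to solve the additive problem \cite{CBadd},
which only requires the $A_i$ to have no common invariant subspace,
for \eqref{e:fuchs} can have invariant subbundles of negative degree.

In this article we solve the problem in characteristic $p$. The Jordan forms of the $C_i$ determine
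a quiver, a dimension vector $\alpha$, and an additive function $\beta\mapsto\zeta*\beta$ from the root lattice to $k$.
Let $\gamma=1-q$, where $q$ is the quadratic form of the quiver. We prove in Theorem~\ref{t:main} that
there is an irreducible connection on a bundle of degree $d$ if and only if
$d+\sum_i\tr C_i=0$ in $k$, the vector $\alpha$ is a root, and
\[
\gamma(\alpha)>\gamma(\beta_1)+\dots+\gamma(\beta_t)
\]
whenever $\alpha$ is the sum of $t\ge2$ positive roots $\beta_j$ with all $\zeta*\beta_j$ in the prime field~$\Fp$.
The classes may be resonant, that is, have distinct eigenvalues differing by an element of $\Fp$,
and $p$ may be small or divide $n$.
When the conditions hold, every connection with these residues deforms to an irreducible one.
For $g=d=0$ the same conditions decide whether there is an irreducible system \eqref{e:fuchs}.
We do not consider poles of higher order.

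The closest earlier work is that of Rains \cite{R1,R2}, who treats a form of the Deligne--Simpson problem
for sheaves on commutative and noncommutative rational surfaces, by reducing it to the
irreducibility of linear systems. This allows much more general equations than ours,
and it overlaps with our result when $g=0$. In that case our contribution is the root criterion for
exact, possibly resonant, residue classes, together with density and the statement for Fuchsian systems.
Rains \cite[\S18]{R2} leaves the case of higher genus open, the obstacle being to
know which classes on the relevant ruled surfaces contain irreducible curves. Theorem~\ref{t:integral} answers
this, in every genus, for the classes which come from logarithmic poles.
Over the complex numbers, sufficient conditions were given by Lee and Lee \cite{LL}.

The link between connections and curves is the $p$-curvature, as in the work of van der Put \cite{vdP}
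and Laszlo and Pauly \cite{LP}. It has been developed into a correspondence between logarithmic or parabolic
connections and Higgs bundles, see de Cataldo and Zhang \cite{dCZ} and Shen \cite{Shen}.
In the first part of the article we find which polynomials can be the characteristic polynomial of the
$p$-curvature, and when they include an irreducible one. In the second part we show
by a dimension count that every component of the space of connections then reaches such a polynomial.

\section{Connections on parabolic bundles}
\label{s:par}
We follow the notation of \cite{CBipb} for parabolic bundles. By allowing the class $\{0\}$ we may suppose that $r\ge1$.
Fix integers $w_i\ge1$ and scalars $\zeta_{is}\in k$, for $1\le i\le r$ and $1\le s\le w_i$.

Let $Q$ be the quiver with a vertex $*$ carrying $g$ loops, vertices $[i,s]$ for $1\le s<w_i$, and arrows
$[i,s]\to[i,s-1]$, where $[i,0]$ means $*$. For an element $\beta$ of the root lattice, we put
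$\beta_{i0}=\beta_*$ and $\beta_{i,w_i}=0$, and define
\[
m_{is}(\beta)=\beta_{i,s-1}-\beta_{is},
\qquad
\zeta*\beta=\sum_{i,s}m_{is}(\beta)\zeta_{is}.
\]
If $q$ is the quadratic form of $Q$, then
\[
\gamma(\beta)=1-q(\beta)=1+(g-1)\beta_*^2+\frac12\sum_i\Bigl(\beta_*^2-\sum_s m_{is}(\beta)^2\Bigr).
\]
We write $(-,-)$ for the symmetric bilinear form with $(\beta,\beta)=2q(\beta)$, and
call $\beta$ \emph{strict} if $\beta_*>0$ and all $m_{is}(\beta)\ge0$.

Roots are understood in the sense of Kac \cite{Kac}. The reflection at $[i,s]$ exchanges $m_{is}$ and $m_{i,s+1}$,
so a positive root with $\beta_*>0$ is strict. If $g\ge1$ then every strict vector is a root,
since it lies in the fundamental region once the $m_{is}$ have been put in decreasing order.
The positive roots with $\beta_*=0$ are the sums of consecutive simple roots on one arm, and they have $\gamma(\beta)=0$.

Let $R$ be the set of positive roots $\beta$ with $\zeta*\beta\in\Fp$.
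Let $\Sigma$ be the set of $\alpha\in R$ such that $\gamma(\alpha)>\sum_j\gamma(\beta_j)$ for every decomposition
$\alpha=\beta_1+\dots+\beta_t$ with $t\ge2$ and all $\beta_j\in R$.

A \emph{parabolic bundle} $\E$ of dimension vector $\beta$ is a vector bundle $E$ of rank $\beta_*$ with
a decreasing flag of subspaces $E_{is}$ ($0\le s\le w_i$) of dimensions $\beta_{is}$ in each fibre $E_{a_i}$.
A \emph{$\zeta$-connection} on $\E$ is a logarithmic connection whose residue at $a_i$ preserves the flag and acts
on $E_{i,s-1}/E_{is}$ as the scalar $\zeta_{is}$.

Let $\cG$ be the sheaf of endomorphisms of $E$ which preserve the flags, and let $\cH$ be the sheaf of
homomorphisms $E\to E\otimes\Omega^1_X(\log D)$ whose residues send each $E_{i,s-1}$ into $E_{is}$.
Two $\zeta$-connections differ by a section of $\cH$. The trace pairing identifies $\cH$ with $\cG^\vee\otimes\Omega^1_X$, so
\begin{equation}
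\label{e:chi}
\chi(\cH)=-\chi(\cG)=\gamma(\beta)-1.
\end{equation}

Crawley-Boevey \cite[Theorem 7.1]{CBipb} proved a parabolic version of Weil's theorem on the complex projective line;
the obstruction is the class of the sequence in \cite[Theorem 3.1]{CBcw}.
We give a proof in our setting, using the method of Atiyah \cite{A1}.

\begin{pro}
\label{p:weil}
Let $\E$ be a parabolic bundle of dimension vector $\beta$. If $\E$ has a $\zeta$-connection, then
$\deg E+\zeta*\beta=0$ in $k$. The converse holds if $\E$ is indecomposable.
\end{pro}

\begin{proof}
Choose a rational connection $\nabla_0$ on $E$, and a $\zeta$-connection $\nabla_x$ near each $x\in X$, equal to $\nabla_0$
for almost all $x$. The differences $\nabla_x-\nabla_0$ define a class in $H^1(\cH)$, independent of the choices,
which vanishes if and only if there is a global $\zeta$-connection.
By Serre duality this class is the linear form
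\[
b(u)=\sum_{x\in X}\Res_x\tr\bigl(u(\nabla_x-\nabla_0)\bigr)
\]
on $H^0(\cG)=\End(\E)$.

Take $\nabla_0$ to annihilate a rational basis of $E$, and let $\omega$ be the exterior product of this basis.
The residue of $\tr(\nabla_x-\nabla_0)$ at $x$ is $\ord_x\omega+\tr\Res_x\nabla_x$. Thus $b(1)=\deg E+\zeta*\beta$.

Now let $u$ be nilpotent, and filter $E$ by the subbundles $\Ker u^j$. Near any point, $E$ has a basis adapted to
this filtration and, at a marked point, to the flag as well. We can therefore choose $\nabla_0$ and all $\nabla_x$
to preserve the filtration, and then $b(u)=0$. If $\E$ is indecomposable, every endomorphism is the sum of a scalar
and a nilpotent endomorphism, and the result follows.
\end{proof}

\begin{pro}
\label{p:exist}
Let $\beta\in R$ with $\beta_*>0$, and let $d$ be an integer with $d+\zeta*\beta=0$ in $k$.
Then some parabolic bundle of dimension vector $\beta$ and degree $d$ has a $\zeta$-connection.
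If $g=d=0$, the underlying bundle can be taken to be trivial.
\end{pro}

\begin{proof}
It suffices to find an indecomposable parabolic bundle. For $g=0$ there is one of every degree for every strict root,
over any algebraically closed field, by the corollary to \cite[Theorem 1]{CBkac}.
For the last assertion, take an indecomposable representation of $Q$ of dimension vector $\beta$, which exists by \cite{Kac}.
Its maps are injective, since it has no direct summand supported on an arm. It therefore defines
flags in a vector space, and hence an indecomposable parabolic structure on the trivial bundle.

For $g\ge1$ we put arbitrary flags on an indecomposable vector bundle of rank $\beta_*$ and degree $d$.
For $g=1$ such a bundle exists by \cite{A2}. For $g\ge2$, take general line bundles $L_1,\dots,L_{\beta_*}$ whose degrees are
nondecreasing, differ by at most one, and have sum $d$. Then $\Hom(L_j,L_l)=0$ and $\Ext^1(L_l,L_j)\ne0$ for $j<l$, so
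successive nonsplit extensions give an indecomposable bundle.
\end{proof}

\section{Spectral curves}
\label{s:curves}
We regard spectral curves as divisors on a blown-up ruled surface, as in \cite{DDP,LL,R1}.
Let $X'$ be the Frobenius twist of $X$. Thus if $K$ is the function field of $X$, then $K'=K^p$ is that of $X'$.
Let $D'=(a'_1,\dots,a'_r)$ be the image of $D$, let $L=\Omega^1_{X'}(\log D')$, and put
\[
\xi_{is}=\zeta_{is}^p-\zeta_{is}.
\]
Observe that $\zeta*\beta\in\Fp$ if and only if $\xi*\beta=0$.

Let $S_0$ be the ruled surface obtained by adding a section at infinity $\sigma$ to the total space of $L$,
and let $\sigma_0$ be the zero section. By a \emph{spectral polynomial} of degree $n$ we mean an expression
\[
f=y^n+c_1y^{n-1}+\dots+c_n,\qquad c_j\in H^0(X',L^j),
\]
where $y$ is the tautological section. The effective divisors on $S_0$ disjoint from $\sigma$ are
exactly the divisors of spectral polynomials, and those of degree $n$ lie in $|n\sigma_0|$.
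We call $f$ \emph{irreducible} if it is irreducible over $K'$, or equivalently if its divisor is an integral curve.
This is an open condition, since the maps $|a\sigma_0|\times|(n-a)\sigma_0|\to|n\sigma_0|$ have closed image.

The residue identifies the fibre of $L$ at $a'_i$ with $k$. For each $i$, and for $s=1,\dots,w_i$ in turn,
blow up the point $\xi_{is}$ on the proper transform of this fibre. Let $S$ be the resulting surface, $F_i$ the proper
transform of the complete fibre, and $e_{is}$ the total transform of the exceptional curve of the corresponding blow-up.
We keep the notation $\sigma$ and $\sigma_0$ for the pullbacks to $S$.
A canonical divisor is $K_S=-\Delta$, where
\[
\Delta=2\sigma+F_1+\dots+F_r.
\]
We define $B(\beta)$ to be the set of effective divisors on $S$ which are disjoint from $\Delta$ and linearly equivalent to
\[
\beta_*\sigma_0-\sum_{i,s}m_{is}(\beta)e_{is}.
\]
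Any effective divisor $Z$ disjoint from $\Delta$ belongs to $B(\beta)$ for a unique $\beta$, which we call its \emph{type}.
Namely, its image in $S_0$ is disjoint from $\sigma$, so $Z\sim n\sigma_0-\sum m_{is}e_{is}$ for some integers $n$ and $m_{is}$,
and $Z\cdot F_i=0$ gives $\sum_s m_{is}=n$. Since $\sigma_0^2=2g-2+r$, divisors $Z,Z'$ of types $\beta,\beta'$ satisfy
\[
Z\cdot Z'=-(\beta,\beta'),\qquad Z^2=2\gamma(\beta)-2.
\]

Here is a description of $B(\beta)$ in coordinates. Fix $i$, let $z$ be a local coordinate at $a'_i$, and
trivialize $L$ by $dz/z$. For $c\in k$ and $j\ge1$, let $v^i_{c,j}$ be the monomial valuation on $k[[z]][y]$ in which
$y-c$ has value $1$ and $z$ has value $j$. Let $s_1<\dots<s_h$ be the indices $s$ with $\xi_{is}=c$.
The exceptional curves over the point $c$ form a chain, and the $j$th one has valuation $v^i_{c,j}$.
For $j<h$ this curve is $e_{is_j}-e_{is_{j+1}}$, and is disjoint from $\Delta$. The last curve is $e_{is_h}$, and it meets~$F_i$.

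Given a spectral polynomial $f$ of degree $\beta_*$, let $Z_f$ be obtained from the pullback of its divisor by subtracting
$\sum m_{is}(\beta)e_{is}$. Then $Z_f$ is effective if and only if
\begin{equation}
\label{e:val}
v^i_{c,j}(f)\ge m_{is_1}(\beta)+\dots+m_{is_j}(\beta)\qquad(1\le j\le h)
\end{equation}
for all $i$ and $c$. In this case it is disjoint from $\Delta$, as it contains none of the curves $\sigma,F_i$ and has
intersection number zero with each. It has no exceptional component exactly when equality holds throughout.
We use $f\mapsto Z_f$ to identify $B(\beta)$ with the set of solutions of \eqref{e:val}. It is empty or an affine space.

\begin{pro}
\label{p:dim}
If $\beta_*>0$ and $Z\in B(\beta)$, then
\[
\dim B(\beta)=\gamma(\beta)-1+h^0(\OO_Z).
\]
\end{pro}

\begin{proof}
A member of $|Z|$ which does not contain $\sigma$ is disjoint from $\sigma$. It then contains no $F_i$, so it is disjoint
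from $\Delta$. Since $\OO(Z)$ is trivial on $\sigma$, it follows that $\dim B(\beta)=h^0(Z-\sigma)$.
Each $F_i$ is a fixed component of $|Z-\sigma|$, because $(Z-\sigma)\cdot F_i=-1$. Thus
\[
\dim B(\beta)=h^0(K_S+W),\qquad W=Z+\sigma.
\]
We have $Z\cdot K_S=Z\cdot\sigma=0$, so by Riemann--Roch and adjunction for $\sigma$,
\[
\chi(K_S+W)=(1-g)+\tfrac12Z^2+(g-1)=\gamma(\beta)-1.
\]
By Serre duality $h^2(K_S+W)=0$ and $h^1(K_S+W)=h^1(-W)$. There is an exact sequence
\[
0\to H^0(\OO_S)\to H^0(\OO_W)\to H^1(\OO_S(-W))\to H^1(\OO_S)\to H^1(\OO_W)
\]
in which $\OO_W=\OO_Z\oplus\OO_\sigma$. The last map is injective, since $H^1(\OO_S)\to H^1(\OO_\sigma)$ is an isomorphism.
Hence $h^1(-W)=h^0(\OO_Z)$.
\end{proof}

\begin{pro}
\label{p:root}
If $B(\beta)$ contains an integral curve $Z$, then $\beta\in R$ and $\dim B(\beta)=\gamma(\beta)$.
\end{pro}

\begin{proof}
If $Z$ is exceptional, it is $e_{is}-e_{il}$ with $s<l$ and $\xi_{is}=\xi_{il}$. Then $\beta$ is the sum of the simple
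roots at $[i,s],\dots,[i,l-1]$, we have $\xi*\beta=0$, and $B(\beta)$ is a point.

Otherwise $Z=Z_f$ with $f$ irreducible, and the dimension is given by Proposition~\ref{p:dim}.
Since $m_{is}(\beta)=Z\cdot e_{is}\ge0$, the vector $\beta$ is strict. By \eqref{e:val} with $j=h$, and a comparison of degrees,
the restriction of $f$ to the fibre at $a'_i$ is $\prod_s(y-\xi_{is})^{m_{is}(\beta)}$.
The residue theorem for $c_1$ therefore gives $\xi*\beta=0$. It remains to see that $\beta$ is a root, and for this we may
assume that $g=0$.

We use the spectral construction of \cite{BNR}. Let $\pi:Z\to X'\cong\PP^1$ be the projection. There is a line bundle on $Z$ with
no cohomology: start from one with $H^1=0$ and subtract general smooth points. Twisting it by $\pi^*\OO(1)$
gives a line bundle $N$ such that $\pi_*N$ is trivial, say $V\otimes\OO$. Multiplication by $y$ is a map
$V\otimes\OO\to V\otimes L$ with characteristic polynomial $f$. Its residues $A_i\in\End(V)$ have sum zero,
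and they have no common invariant subspace other than $0$ and $V$, since $f$ is irreducible.

Fix $i$, and trivialize $N$ near $\pi^{-1}(a'_i)$. In the semilocal ring of $Z$ at this set, let $I_s$ be the ideal
of $e_{i1}+\dots+e_{is}$. As $Z$ does not meet $F_i$, we have $I_{w_i}=(z)$, so the spaces $V_{is}=I_s/I_{w_i}$ form a flag in $V$, of
dimensions $\beta_{is}$. The centre of the $s$th blow-up is cut out by $y-\xi_{is}$ and the proper transform of the fibre at that stage.
The latter pulls back to $F_i+e_{is}+\dots+e_{i,w_i}$ on $S$. It follows that
\[
I_s=(y-\xi_{is})I_{s-1}+I_{w_i},
\]
so $A_i-\xi_{is}$ maps $V_{i,s-1}$ onto $V_{is}$.

These surjections and the inclusions $V_{is}\to V_{i,s-1}$ define a module of dimension vector $\beta$ for the
deformed preprojective algebra $\Pi^\lambda(Q)$, where $\lambda_*=-\sum_i\xi_{i1}$ and $\lambda_{is}=\xi_{is}-\xi_{i,s+1}$, as in \cite{CBadd}.
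The component at $*$ of a submodule is $0$ or $V$, and accordingly the submodule is zero or everything.
Finally, over any algebraically closed field the dimension vector of a simple $\Pi^\lambda(Q)$-module is a root,
by \cite[Theorem 1.2]{CBmm}.
\end{proof}

\section{The $p$-curvature}
The $p$-curvature of a logarithmic connection $\nabla$ is an endomorphism $\psi$ of $E$ with values in the pullback of $L$ to $X$.
If $t$ is a local coordinate at $a_i$, then $z=t^p$ is one at $a'_i$, and in the trivialization given by $dz/z$ one has
\[
\psi=\theta^p-\theta,\qquad\theta=\nabla_{t\,d/dt}.
\]
The coefficients of $\det(y-\psi)$ descend to $X'$, see \cite[Proposition 3.2]{LP} and, for the logarithmic case, \cite[\S2.2]{Shen}.
They therefore define a spectral polynomial $f_\nabla$.

The following fact is contained in van der Put's classification of differential modules \cite{vdP}. We recall the short proof.

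\begin{pro}[van der Put]
\label{p:vdp}
The connection $\nabla$ is irreducible if and only if $f_\nabla$ is irreducible.
\end{pro}

\begin{proof}
A nonzero proper invariant subbundle gives a factorization of $f_\nabla$.
Conversely, suppose that $\nabla$ is irreducible, of rank $n$. The generic fibre $V$ of $E$ is a simple module for
the ring $\mathcal{D}$ generated by $K$ and a symbol $\partial$ with $\partial a-a\partial=da/dt$.
This is an Azumaya algebra of rank $p^2$ over its centre $K'[y]$, where $y=\partial^p$ acts as the $p$-curvature,
$L$ now being trivialized by $dz$. The centre acts on $V$ through a field $K''=K'[y]/(h)$, with $h$ monic.
By Tsen's theorem $\mathcal{D}/h\mathcal{D}$ is the algebra of $p\times p$ matrices over $K''$, so $V$ has dimension $p$ over $K''$.
It has dimension $pn$ over $K'$, so $\deg h=n$. Now $h$ divides $f_\nabla$ by the Cayley--Hamilton theorem, so they are equal.
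\end{proof}

Next we compare $f_\nabla$ with the residues. The lattice $N$ in the proof is a local form of
the descent used for parabolic connections in \cite{Shen}. When there is resonance this descent changes the order of the flag,
so we need an estimate which is independent of that order.

\begin{pro}
\label{p:local}
Suppose that $\Res_{a_i}\nabla$ preserves a flag whose successive quotients have dimensions $m_1,\dots,m_w$,
and acts on them as scalars $\eta_1,\dots,\eta_w$. Let $c\in k$ and $j\ge1$.
If $J$ is any set of at most $j$ indices $s$ with $\eta_s^p-\eta_s=c$, then
\[
v^i_{c,j}(f_\nabla)\ge\sum_{s\in J}m_s.
\]
\end{pro}

\begin{proof}
Let $M$ be the completed stalk of $E$ at $a_i$. It is a free $k[[z]]$-module of finite rank, $\theta$ is $k[[z]]$-linear, and
$\theta t=t(\theta+1)$. Let $M=M^0\supseteq\dots\supseteq M^w=tM$ be the inverse image of the flag, and extend this chain by
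$M^{l+w}=tM^l$. Then $M^{pw}=zM$, and $\theta$ acts as the scalar $\eta_s+h$ on
\[
M^{hw+s-1}/M^{hw+s}\qquad(0\le h<p,\ 1\le s\le w),
\]
which has dimension $m_s$.

By Hensel's lemma $M=\bigoplus_{b\in k}M_b$, where $\theta-b$ is topologically nilpotent on $M_b$.
The projections are polynomials in $\theta$ over $k[[z]]$, so they preserve each $M^l$. Choose a set $\Lambda$ of coset representatives
for $\Fp$ in $k$, and let $N=\bigoplus_{b\in\Lambda}M_b$. Multiplication by $t$ maps $M_b[1/z]$ bijectively to $M_{b+1}[1/z]$, so
\[
M[1/z]=\bigoplus_{h=0}^{p-1}t^hN[1/z]=k((t))\otimes_{k[[z]]}N.
\]
Thus $f_\nabla$ is the characteristic polynomial of $\psi$ on $N$. For each $s$ there is exactly one $h$ with $\eta_s+h\in\Lambda$.
Hence, after renumbering the pairs $(m_s,\eta_s)$, the modules $N\cap M^l$ give a flag in $N/zN$ whose
$s$th quotient has dimension $m_s$, with $\psi$ acting on it as $\eta_s^p-\eta_s$.

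Lift a basis adapted to this flag to a basis of $N$, and write $y-\psi$ as a block matrix. Modulo $z$, the $(a,b)$ block is
zero for $a<b$, and the $(a,a)$ block is the scalar $y-(\eta_a^p-\eta_a)$. Let $u(a)$ be the number of elements of $J$ which are at most $a$.
Every entry of the $(a,b)$ block has valuation at least
\[
u(b)-u(a-1).
\]
Indeed, for $a<b$ this number is at most $j$, the value of $z$; for $a>b$ it is at most zero; and for $a=b$ it is $1$ if $a\in J$ and
$0$ otherwise. Every term of the determinant therefore has valuation at least $\sum_a m_a(u(a)-u(a-1))$, as required.
\end{proof}

It follows that $f_\nabla\in B(\beta)$ for any $\zeta$-connection on a parabolic bundle of dimension vector $\beta$.
We deduce that
\begin{equation}
\label{e:nonempty}
B(\beta)\ne\emptyset\quad\text{and}\quad\dim B(\beta)\ge\gamma(\beta)\qquad\text{for all }\beta\in R.
\end{equation}
For $\beta_*>0$ this is by Propositions \ref{p:exist} and \ref{p:dim}. For $\beta_*=0$ one takes a divisor
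$e_{is}-e_{il}$ with $s<l$ and $\xi_{is}=\xi_{il}$.

\begin{thm}
\label{t:integral}
Let $\alpha$ be strict, and suppose that $m_{i1}(\alpha)\ge\dots\ge m_{i,w_i}(\alpha)$ for all $i$. The following are equivalent.
\begin{enumerate}
\item $\alpha\in\Sigma$.
\item $B(\alpha)$ is nonempty and its general member is an integral curve.
\item $B(\alpha)$ contains an irreducible polynomial.
\end{enumerate}
If they hold, then $\dim B(\alpha)=\gamma(\alpha)$.
\end{thm}

\begin{proof}
Assume (1). By \eqref{e:nonempty}, $B(\alpha)$ is an affine space of dimension at least $\gamma(\alpha)$.
A member which is not integral is a sum of $t\ge2$ integral curves. By Proposition~\ref{p:root} their
types $\beta_j$ are in $R$, and the sums with these types form a set of dimension at most $\sum_j\gamma(\beta_j)<\gamma(\alpha)$.
There are only finitely many possibilities for the types, so (2) holds. Clearly (2) implies~(3).

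Assume (3), and let $Z=Z_f$ with $f$ irreducible. Then $Z=C+G$, where $C$ is an integral curve and $G\ge0$ is exceptional.
An exceptional curve disjoint from $\Delta$ has the form $e_{is}-e_{il}$ with $s<l$, and its intersection number with $Z$ is
$m_{is}(\alpha)-m_{il}(\alpha)\ge0$. Thus
\begin{equation}
\label{e:neg}
Z\cdot H\ge0\quad\text{and}\quad H^2<0
\end{equation}
for every nonzero effective exceptional divisor $H$ disjoint from $\Delta$.

In particular, if $0<H\le G$ then $(Z-H)\cdot H>0$, so some component of $H$ has positive intersection number with $Z-H$.
We can therefore find a sequence $C=Z_0<Z_1<\dots<Z_N=Z$ in which each $G_j=Z_j-Z_{j-1}$ is an exceptional curve
with $Z_{j-1}\cdot G_j>0$. The exact sequences
\[
0\to\OO_{G_j}(-Z_{j-1})\to\OO_{Z_j}\to\OO_{Z_{j-1}}\to0
\]
show that $h^0(\OO_Z)=1$, so $\dim B(\alpha)=\gamma(\alpha)$ by Proposition~\ref{p:dim}.
The types of $C$ and the $G_j$ are in $R$, so $\zeta*\alpha\in\Fp$. Moreover $\alpha$ is a root. For $g\ge1$ this is automatic.
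For $g=0$ it follows by induction along the sequence, since $\beta+\epsilon$ is a root whenever $\beta$ is a positive root and $\epsilon$
is a positive real root with $(\beta,\epsilon)<0$. Thus $\alpha\in R$.

Now let $\alpha=\beta_1+\dots+\beta_t$ with $t\ge2$ and $\beta_j\in R$. Addition of divisors defines a morphism
\[
B(\beta_1)\times\dots\times B(\beta_t)\to B(\alpha)
\]
with finite fibres. If at least two of the $\beta_j$ are nonzero at $*$, the image consists of reducible polynomials,
so it lies in a proper closed subset of $B(\alpha)$. Then $\sum_j\gamma(\beta_j)<\gamma(\alpha)$ by \eqref{e:nonempty}.
Otherwise, suppose that only $\beta_1$ is nonzero at $*$, and let $H$ be the sum of the members of $B(\beta_2),\dots,B(\beta_t)$.
Then $\gamma(\beta_j)=0$ for $j\ge2$, and by \eqref{e:neg},
\[
2\gamma(\alpha)-2\gamma(\beta_1)=Z^2-(Z-H)^2=2Z\cdot H-H^2>0.
\]
Hence $\alpha\in\Sigma$.
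\end{proof}

\section{Families of connections}
Fix a strict vector $\alpha$, with $\alpha_*=n$, and an integer $d$ with $d+\zeta*\alpha=0$ in $k$.
The parabolic bundles of dimension vector $\alpha$ and degree $d$ form a smooth algebraic stack $\Par$, which has
dimension $\gamma(\alpha)-1$ by \eqref{e:chi}. We call a family $(\E_\tau)_{\tau\in T}$ \emph{versal} if $T$ is an irreducible
variety and the morphism $T\to\Par$ is smooth. Every parabolic bundle in $\Par$ occurs in such a family.
If $g=d=0$, an example is the family of all parabolic structures on the trivial bundle, for this bundle has no self-extensions.

Laumon \cite{La} computed the dimension of the global nilpotent cone in characteristic zero.
We need the upper bound for parabolic bundles in characteristic $p$, so we include a proof.

\begin{pro}
\label{p:nilp}
For a versal family, the variety $N_T$ of pairs $(\tau,\phi)$, with $\tau\in T$ and $\phi\in H^0(\cH_\tau)$ nilpotent,
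has dimension at most $\dim T$.
\end{pro}

\begin{proof}
Consider the stack $\mathcal{N}$ of triples consisting of a parabolic bundle $\E$ in $\Par$, an increasing filtration of $E$ by subbundles $E^j$,
and a section $\phi$ of $\cH$ sending each $E^j$ into $E^{j-1}\otimes\Omega^1_X(\log D)$. In families we require the filtration
to have locally constant relative position with each of the flags.

Let $\cP\subseteq\cG$ be the subsheaf preserving the filtration, and $\cU\subseteq\cH$ the subsheaf lowering it.
Under the trace pairing $\cU\cong(\cG/\cP)^\vee\otimes\Omega^1_X$, and $\cG/\cP$ is locally free, so $\chi(\cU)=\chi(\cP)-\chi(\cG)$.
By the usual cocycle calculation \cite{BR}, the endomorphisms and first order deformations of a triple are given by the
hypercohomology groups $\HH^0$ and $\HH^1$ of the complex
\[
[\phi,-]:\cP\to\cU.
\]
Its automorphism group is the group of units of $\HH^0$. Thus the dimension of $\mathcal{N}$ at this point is at most $\dim\HH^1-\dim\HH^0$.

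Suppose that $E^j=\Ker\phi^j$ for all $j$, and let $n_j$ be the rank of $E^j/E^{j-1}$.
At the generic point of $X$, the centralizer of $\phi$ preserves the filtration and has dimension $\sum n_j^2$, which is
the difference of the ranks of $\cP$ and $\cU$. Thus $[\phi,-]$ has torsion cokernel, and $\HH^2=0$. The dimension of $\mathcal{N}$ at such a point
is therefore at most
\[
\chi(\cU)-\chi(\cP)=-\chi(\cG)=\dim\Par.
\]
Since $T\to\Par$ is smooth, $T\times_{\Par}\mathcal{N}$ has dimension at most $\dim T$ at the corresponding points.
Finally, $N_T$ is a finite union of locally closed subvarieties over each of which the $\Ker\phi^j$ form families of subbundles
in constant relative position with the flags. Each of these maps injectively to $T\times_{\Par}\mathcal{N}$, with image consisting of such points.
\end{proof}

The next proof uses the fact that the characteristic polynomial of the $p$-curvature degenerates to the Frobenius twist of that of a Higgs field,
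an observation which we take from Laszlo and Pauly \cite{LP}.

\begin{pro}
\label{p:image}
For a versal family, let $M_T$ be the variety of pairs $(\tau,\nabla)$, with $\tau\in T$ and $\nabla$ a $\zeta$-connection on $\E_\tau$.
Under the morphism
\[
M_T\to B(\alpha),\qquad(\tau,\nabla)\mapsto f_\nabla,
\]
the image of each irreducible component has dimension at least $\gamma(\alpha)$.
\end{pro}

\begin{proof}
Choose a divisor $P>0$ on $X$, disjoint from $D$, with $H^1(\cH_\tau(P))=0$ for all $\tau$.
If we allow $\zeta$-connections to have additional poles bounded by $P$, they form an affine bundle $\mathcal{A}$ over $T$, of
rank
\[
N=\gamma(\alpha)-1+n^2\deg P.
\]
The polar part along $P$ is a section of a vector bundle of rank $n^2\deg P$ on $\mathcal{A}$, and $M_T$ is its zero locus.
By the residue theorem on $\det E$ and the equation $d+\zeta*\alpha=0$, the residues of the trace of the polar part have sum zero.
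Thus the section lies in a subbundle of corank one, and every component of $M_T$ has dimension at least $\dim T+\gamma(\alpha)$.

It remains to show that an irreducible component $Y$ of a fibre of $M_T\to B(\alpha)$ has dimension at most $\dim T$.
Working locally on $T$, we may identify $\mathcal{A}$ with $T\times\Aff^N$ by writing $\nabla=\nabla_\tau+\phi$ with $\phi\in H^0(\cH_\tau(P))$.
The $p$-curvature of an operator $d/dt+A$ is the sum of $A^p$ and terms of lower degree in the entries of $A$ and their derivatives.
Hence the coefficient $c_j$ of its characteristic polynomial is a polynomial function of $\phi$ of degree at most $pj$, and the part of degree $pj$ is
$c_j(\phi^p)=c_j(\phi)^p$. The polar part of $\nabla$ along $P$ is an affine function of $\phi$, whose linear part is the polar part of $\phi$.

These functions are constant on $Y$. So if $\overline{Y}$ is the closure of $Y$ in $T\times\PP^N$, any point at infinity on $\overline{Y}$ is represented by
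a pair $(\tau,\phi)$ in which $\phi$ is nilpotent and has no poles along $P$. By Proposition~\ref{p:nilp} these points form a set of dimension at most $\dim T-1$.
If this set is nonempty it has dimension $\dim Y-1$. If it is empty, then $Y$ is both proper and affine over $T$, so finite over $T$.
In either case $\dim Y\le\dim T$.
\end{proof}

\section{Irreducible connections}
We return to the conjugacy classes $C_1,\dots,C_r$, and choose the data of \S\ref{s:par} as follows.
For each eigenvalue $c$ of $C_i$ and each $j\ge1$, count the Jordan blocks with eigenvalue $c$ and size at least $j$.
List the nonzero numbers obtained as
\[
m_{i1}\ge m_{i2}\ge\dots\ge m_{i,w_i},
\]
and let $\zeta_{is}$ be the eigenvalue which gave rise to $m_{is}$. Let $\alpha$ be the vector with $\alpha_*=n$ and $m_{is}(\alpha)=m_{is}$.
Then $\zeta*\alpha=\sum_i\tr C_i$, and the centralizer of an element of $C_i$ has dimension $\sum_s m_{is}^2$.

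If $A\in C_i$, the images of the products $(A-\zeta_{i1})\cdots(A-\zeta_{is})$ form a flag of dimensions $\alpha_{is}$, and $A$ acts on its
quotients as the scalars $\zeta_{is}$. Thus a connection with residues in the $C_i$ is naturally a $\zeta$-connection on a parabolic bundle of
dimension vector $\alpha$. Conversely the residues of such a $\zeta$-connection lie in the closures of the $C_i$. This is because the pairs consisting of
a flag and a matrix acting on it in this way form an irreducible variety of dimension $n^2-\sum_s m_{is}^2=\dim C_i$.

\begin{thm}
\label{t:main}
Let $d\in\Z$. There is an irreducible logarithmic connection with residues in $C_1,\dots,C_r$ on some vector bundle of degree $d$ on $X$ if and only if
\[
d+\sum_{i=1}^r\tr C_i=0\ \text{ in }k\qquad\text{and}\qquad\alpha\in\Sigma.
\]
In this case the irreducible connections with residues in the $C_i$ are dense in $M_T$ for every versal family.
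If moreover $g=d=0$, there is such a connection on the trivial bundle.
\end{thm}

In particular, there is an irreducible Fuchsian system \eqref{e:fuchs} with $A_i\in C_i$ if and only if $\sum_i\tr C_i=0$ and $\alpha\in\Sigma$.

\begin{proof}
Suppose that $\nabla$ is such a connection. The trace condition holds by Proposition~\ref{p:weil}. The polynomial $f_\nabla$ is irreducible
by Proposition~\ref{p:vdp}, and it belongs to $B(\alpha)$ by Proposition~\ref{p:local}. Thus $\alpha\in\Sigma$ by Theorem~\ref{t:integral}.

Conversely, suppose that the conditions hold. By Proposition~\ref{p:exist} there is a versal family with $M_T$ nonempty,
and for $g=d=0$ we can use the family of parabolic structures on the trivial bundle. It therefore suffices to prove the assertion about density.

By Theorem~\ref{t:integral}, $B(\alpha)$ is an affine space of dimension $\gamma(\alpha)$ whose general member is integral.
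By Proposition~\ref{p:image} each component of $M_T$ dominates it. Thus if $(\tau,\nabla)$ is a general point of a component and $f=f_\nabla$,
then $Z_f$ is integral. In particular $f$ is irreducible, and hence so is $\nabla$.

It remains to see that the residue $A$ of $\nabla$ at $a_i$ belongs to $C_i$, and not merely to its closure.
Let $m'_s$ and $\eta_s$ be obtained from the Jordan form of $A$ in the way that $m_{is}$ and $\zeta_{is}$ were obtained from $C_i$.
For $c\in k$, let $\mu_c$ be the partition whose parts are the $m_{is}$ with $\xi_{is}=c$, and let $\mu'_c$ be the partition
whose parts are the $m'_s$ with $\eta_s^p-\eta_s=c$. They are partitions of the same number, since $A$ has the same characteristic polynomial as the elements of $C_i$.

As $Z_f$ has no exceptional component, equality holds in \eqref{e:val}. Thus, for $j$ up to the length of $\mu_c$, the number
$v^i_{c,j}(f)$ is the sum of the $j$ largest parts of $\mu_c$. By Proposition~\ref{p:local}, applied to the flag defined by the Jordan form of $A$,
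it is at least the sum of the $j$ largest parts of $\mu'_c$. Hence $\mu_c$ dominates $\mu'_c$ for all $c$, and so
\[
\sum_s(m'_s)^2\le\sum_s m_{is}^2.
\]
This says that the conjugacy class of $A$ has dimension at least $\dim C_i$. Since it lies in the closure of $C_i$, it is equal to $C_i$.
\end{proof}

We finish with three cases of the criterion.
First, let $g=0$, $r=3$ and $p>3$, and let each $C_i$ be the class of $2\times2$ matrices with eigenvalues $\pm1$.
There are $A_i\in C_i$ with sum zero, and they have no common eigenvector since $\pm1\pm1\pm1\ne0$.
But $\gamma(\alpha)=0$ and every simple root is in $R$, so $\alpha\notin\Sigma$, and the system \eqref{e:fuchs} is always reducible.

Second, suppose that $Q$ is extended Dynkin, including the case of a single loop, and that $\alpha=h\delta$, where $\delta$ is the minimal positive imaginary root.
Here $\gamma$ is $1$ on imaginary roots and $0$ on real roots. Thus if $\zeta*\delta\in\Fp$, we have $\alpha\in\Sigma$ only for $h=1$,
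and otherwise we have $\alpha\in\Sigma$ only for $h=p$. For example, if $c\notin\Fp$, an elliptic curve has an irreducible connection with a single pole and
scalar residue $c$ in rank $p$, and in no other rank.

Third, for $g\ge2$ the trace condition alone suffices. Indeed it implies that $\alpha\in R$. Given a decomposition of $\alpha$ into elements of $R$,
let $\beta_1,\dots,\beta_t$ be the terms which are nonzero at $*$, and let $\beta$ be their sum.
As at the end of the proof of Theorem~\ref{t:integral}, $\gamma(\alpha)>\gamma(\beta)$ unless $\alpha=\beta$.
Since the $\beta_j$ are strict, $-(\beta_j,\beta_l)\ge2g-2\ge2$, and hence
\[
\gamma(\beta)-\sum_j\gamma(\beta_j)=1-t-\sum_{j<l}(\beta_j,\beta_l)\ge(t-1)^2.
\]
It follows that $\alpha\in\Sigma$.

\end{document}
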